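\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{localsetup}[theorem]{Local Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\hT}{\widehat{\mathbf{T}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of the vanishing theorem for fundamental forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

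\begin{abstract}
We prove the Ein--Niu vanishing theorem for fundamental forms, in all orders,
from the fact that the Taylor series of $tb'(t)-2b(t)$ has no quadratic term.
The argument also bounds from below the span of two generic osculating spaces.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field is $\nC$, and $X\subseteq\nP^r$ denotes a
quasi-projective variety of dimension $n\geq1$. The fundamental forms of $X$
record how its osculating spaces grow from one order to the next. Griffiths and
Harris \cite[6.15]{GH} found that the third form vanishes when the secant
variety is degenerate and the tangent variety is not. Landsberg
\cite[10.2]{Lan} reached the same conclusion for nonsingular projective
varieties with degenerate secant variety. Ein and Niu \cite{EN} then proved a
theorem for forms of every order. The purpose of this note is to give a short
proof of their theorem.

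Put $V=H^0(\nP^r,\sO_{\nP^r}(1))$. At a generic point $x\in X$, let
$\bF_{k,x}$ be the $k$-th fundamental form and $\bT^k_x$ the $k$-th osculating
space. Write $\ft_k=\dim\bT^k_x$, and let $\hT^k_x\subseteq V^*$ be the
underlying vector space. The derivative of the Gauss map $x\mapsto\bT^k_x$ in a
direction $u\in T_x(X)$ is a linear map
$$f_{k+1,x}(u):\hT^k_x\longrightarrow V^*/\hT^k_x.$$
For generic $x,y\in X$ and generic $u\in T_x(X)$, set
$$\theta_k=\rank f_{k+1,x}(u),\qquad \delta_k=\dim(\bT^k_x\cap\bT^k_y).$$

\begin{theorem}[{Ein--Niu \cite[Theorem 1.1]{EN}}]\label{thm:main}
Suppose that $\ft_k=\theta_k+\delta_k$ for some $k\geq1$. Then $\bF_{k+2,x}$
vanishes for generic $x\in X$.
\end{theorem}

We let $y$ approach $x$ along an arc with parameter $t$ and expand in $t$. This
idea comes from \cite{GH} and is used in \cite{Lan} and \cite{EN}. The proof in
\cite{EN}, the only one we know for arbitrary $k$, selects a suitable algebraic
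curve through $x$ and expands a wedge product of frames along it. The relevant
coefficient contains cross terms. These are evaluated by establishing linear
relations along the whole curve and differentiating them.

Our simplification is to write down one extra vector directly. Modulo
$\hT^k_x$, first order terms give $\theta_k$ independent vectors of $\hT^k_y$.
If $\bF_{k+2,x}\neq0$ and $b$ is the $(k-1)$-th derivative of the arc, then
$tb'-2b$ gives one more. There is room for only $\ft_k-\delta_k$ of them, and
the theorem follows. This needs no wedge product and no relations along the
curve. It also needs no curve selection, because the bound $\ft_k-\delta_k$
holds for special pairs $(x,y)$ too.

The case $k=1$ concerns the secant variety $\Sec(X)$ and the tangent variety
$\tau(X)$, that is, the closure of the union of the tangent spaces at
nonsingular points.

\begin{corollary}[{\cite[Corollary 1.2]{EN}}]\label{cor:third}
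The third fundamental form is generically zero whenever $\tau(X)=\Sec(X)$.
\end{corollary}

The same argument gives more. For $0\leq j\leq k$ and generic $x$ and $u$, let
$\theta_{k,j}$ be the rank of the linear map
$w\mapsto\bF_{k+j+1,x}(u^{2j+1}w)$ on $S^{k-j}T_x(X)$.

\begin{theorem}\label{thm:ineq}
For every $k\geq1$,
$$\ft_k-\delta_k\ \geq\ \theta_k+\theta_{k,1}+\cdots+\theta_{k,k}.$$
\end{theorem}

Theorem \ref{thm:ineq} is not used to prove Theorem \ref{thm:main}, and we have
not found it in the literature. For Grassmannians, limits of the span of two
osculating spaces were studied by Massarenti and Rischter
\cite[Section 4]{MR}.

\bigskip
Section 2 recalls the definitions and writes them in coordinates. Section 3
proves Theorem \ref{thm:main}, and then the other two statements.

\bigskip
\noindent{\bf Convention.} Varieties are reduced and irreducible, and may be
singular. The empty set has dimension $-1$. ``Generic'' refers to the Zariski
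topology, while limits are taken in the classical topology.

\section{Fundamental forms and Gauss maps in local coordinates}

\noindent The material of this section is standard. Fuller accounts are given
in \cite{GH}, \cite{EN} and \cite{MP}.

\subsection{Definitions}$ $
\medskip

Let $L=\sO_X(1)$. On the nonsingular locus of $X$, taking $m$-jets of linear
forms gives a map $\alpha_m:V\otimes\sO_X\to P^m(L)$ to the bundle of principal
parts. Fix $k\geq1$ and a dense open set $\bU$ of nonsingular points on which
$\alpha_m$ has constant rank for all $m\leq 2k+1$. Only these orders will
occur. For $x\in\bU$, the space $\hT^m_x\subseteq V^*$ is the annihilator of
$\ker\alpha_{m,x}$. The $m$-jet of a form in $\ker\alpha_{m-1,x}$ is homogeneous
of degree $m$. So, once $L$ is trivialized, $\alpha_{m,x}$ restricts to a map
$$\bF^*_{m,x}:\ker\alpha_{m-1,x}\longrightarrow S^mT^*_x(X).$$
Its dual $\bF_{m,x}:S^mT_x(X)\to V^*/\hT^{m-1}_x$ is the $m$-th fundamental form.

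The pairs $(x,u)$ with $\rank f_{k+1,x}(u)=\theta_k$ form a dense open subset of
the tangent bundle of $\bU$. We replace $\bU$ by the image of this subset, which
is open. Then at every $x\in\bU$ the rank is $\theta_k$ for generic $u$.

\begin{lemma}\label{lem:span}
For all $x,y\in\bU$, the image of $\hT^k_y$ in $V^*/\hT^k_x$ has dimension at
most $\ft_k-\delta_k$.
\end{lemma}

\begin{proof}
The maps $\hT^k_y\to V^*/\hT^k_x$ form a morphism of vector bundles on the
irreducible variety $\bU\times\bU$. Its rank at any point is at most its generic
rank, which is $(\ft_k+1)-(\delta_k+1)$.
\end{proof}

\subsection{Local formulas}

\begin{localsetup}\label{setup}
Given $x\in\bU$, take holomorphic coordinates $z=(z_1,\ldots,z_n)$ on $\bU$
centered at $x$. Let $\phi(z)\in V^*\setminus\{0\}$ be a holomorphic choice of
homogeneous coordinates for the point $z$. We identify $T_x(X)$ with $\nC^n$,
put $\partial_u=\sum u_i\,\partial/\partial z_i$, and write $\partial^{\bp}$ for
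the partial derivative with multi-index $\bp$.
\end{localsetup}

The choice of $\phi$ trivializes $L$ and turns $\ell\in V$ into the function
$\ell(\phi(z))$. Its $m$-jet is
$\sum_{|\bp|\leq m}\ell(\partial^{\bp}\phi)\,dz^{\bp}/\bp!$. Hence
\begin{equation}\label{eq:osc}
\hT^m_z=\big\langle\partial^{\bp}\phi(z)\ :\ |\bp|\leq m\big\rangle.
\end{equation}
Moreover, if $\ell$ vanishes on $\hT^{m-1}_x$, then $\bF^*_{m,x}(\ell)$ is the
polynomial $u\mapsto\ell(\partial_u^m\phi(0))/m!$. A nonzero polynomial is
nonzero at a generic vector, so
\begin{equation}\label{eq:form}
\bF_{m,x}\neq0\quad\Longrightarrow\quad
\partial_u^m\phi(0)\notin\hT^{m-1}_x\ \text{ for generic }u.
\end{equation}
Finally, the derivative of a moving subspace is obtained by differentiating its
sections and reducing modulo the subspace. Thus
\begin{equation}\label{eq:gauss}
f_{k+1,x}(u)\big(\partial^{\bp}\phi(0)\big)
=\partial_u\partial^{\bp}\phi(0)\ \bmod\hT^k_x\qquad\text{for }|\bp|\leq k.
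\end{equation}

\section{Vanishing of fundamental forms}

\noindent We keep the notation of Local Setup \ref{setup}. A prime denotes the
derivative in $t$.

\subsection{The vanishing theorem}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Suppose that $\bF_{k+2,x}\neq0$ for some $x\in\bU$. By \eqref{eq:form}, a
generic $u\in T_x(X)$ satisfies both
$$\rank f_{k+1,x}(u)=\theta_k\qquad\text{and}\qquad
\partial_u^{k+2}\phi(0)\notin\hT^{k+1}_x.$$
For small $t\in\nC$, let $W_t$ be the space $\hT^k_z$ at the point $z=tu$. By
\eqref{eq:osc} and \eqref{eq:gauss}, we can choose
$B_1(t),\ldots,B_{\theta_k}(t)$ among the functions $\partial^{\bp}\phi(tu)$ with
$|\bp|\leq k$ so that the vectors $B_i'(0)$ are linearly independent modulo
$W_0$. Put
$$b(t)=\partial_u^{k-1}\phi(tu).$$
By \eqref{eq:osc}, the vectors $B_i(t)$, $b(t)$ and $b'(t)$ all lie in $W_t$.
The space $\hT^{k+1}_x$ contains $W_0$ and every $B_i'(0)$, but does not contain
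$b'''(0)=\partial_u^{k+2}\phi(0)$. Therefore
\begin{equation}\label{eq:indep}
B_1'(0),\ \ldots,\ B_{\theta_k}'(0),\ b'''(0)
\quad\text{are linearly independent modulo }W_0.
\end{equation}
Since $B_i(0)$, $b(0)$ and $b'(0)$ lie in $W_0$, Taylor's formula gives
\begin{equation}\label{eq:key}
B_i(t)\equiv tB_i'(0)+O(t^2),\qquad
tb'(t)-2b(t)\equiv\frac{t^3}{6}\,b'''(0)+O(t^4)\pmod{W_0}.
\end{equation}
In the second formula the two terms $t^2b''(0)$ have cancelled. Now consider the
$\theta_k+1$ vectors
$$\frac{B_1(t)}{t},\ \ldots,\ \frac{B_{\theta_k}(t)}{t},\
\frac{6\,(tb'(t)-2b(t))}{t^3}\ \in\ W_t.$$
As $t\to0$, their classes in $V^*/W_0$ tend to the independent classes in
\eqref{eq:indep}. So they are independent modulo $W_0$ for small $t\neq0$. Lemma
\ref{lem:span} gives $\theta_k+1\leq\ft_k-\delta_k$, contrary to the hypothesis.
\end{proof}

\begin{remark}
The second formula in \eqref{eq:key} is the reduction modulo $W_0$ of the
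classical error formula for the trapezoidal rule,
$$\frac t2\big(b'(0)+b'(t)\big)-\big(b(t)-b(0)\big)
=\frac{t^3}{12}\,b'''(0)+O(t^4).$$
Formula \eqref{eq:euler} below is related in the same way to Hermite
interpolation at two points.
\end{remark}

\begin{proof}[{\bf Proof of Corollary \ref{cor:third}}]
The total space of the bundle $\hT^1$ over $\bU$ dominates the affine cone over
$\tau(X)$. Locally this map is
$(z,\lambda,u)\mapsto\lambda\phi(z)+\partial_u\phi(z)$. The image of its
differential is spanned by $\hT^1_z$ and the vectors
$\partial_u\partial^{\bp}\phi(z)$ with $|\bp|=1$. By \eqref{eq:gauss} its
generic rank is $n+1+\theta_1$, so $\dim\tau(X)=n+\theta_1$.

Likewise, adding two points of the cone over $X$ gives a dominant map to the
cone over $\Sec(X)$. At a generic point its differential has image
$\hT^1_x+\hT^1_y$, so $\dim\Sec(X)=2n-\delta_1$. (This is Terracini's lemma.)
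If the two varieties coincide, then $\ft_1=n=\theta_1+\delta_1$, and Theorem
\ref{thm:main} applies.
\end{proof}

\subsection{The span of two osculating spaces}$ $
\medskip

Let $D=t\,d/dt$, so that $Dt^m=mt^m$. Above we used $D-2$ to remove one term of
a Taylor series. A product of such operators removes several.

\begin{proof}[{\bf Proof of Theorem \ref{thm:ineq}}]
Take $x$ and $u$ generic, and let $W_t$ be as above. Put $\theta_{k,0}=\theta_k$.
Up to a nonzero constant, $\bF_{m,x}(u_1\cdots u_m)$ is the class of
$\partial_{u_1}\cdots\partial_{u_m}\phi(0)$ modulo $\hT^{m-1}_x$. By
\eqref{eq:gauss}, the notation $\theta_{k,0}$ therefore agrees with that of the
introduction. For each $0\leq j\leq k$ we can thus choose $\theta_{k,j}$
functions $b_{ji}(t)$, among the $\partial^{\bp}\phi(tu)$ with $|\bp|=k-j$, so
that the vectors
$$v_{ji}=b_{ji}^{(2j+1)}(0)\in\hT^{k+j+1}_x$$
are independent modulo $\hT^{k+j}_x$. Since the spaces $\hT^m_x$ increase with
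$m$, the whole family $\{v_{ji}\}$ is independent modulo $W_0=\hT^k_x$.

The derivatives of $b_{ji}$ of order at most $j$ lie in $W_t$. In particular,
modulo $W_0$ the Taylor series of $b_{ji}$ has no terms of degree at most $j$.
Set $E_0=1$ and $E_j=\prod_{m=j+1}^{2j}(D-m)$. This operator has order $j$, so
$E_jb_{ji}(t)\in W_t$. It kills $t^{j+1},\ldots,t^{2j}$ and multiplies
$t^{2j+1}$ by $j!$. Hence
\begin{equation}\label{eq:euler}
t^{-2j-1}E_jb_{ji}(t)\equiv\frac{j!}{(2j+1)!}\,v_{ji}+O(t)\pmod{W_0}.
\end{equation}
For small $t\neq0$, the left-hand sides are $\sum_{j=0}^k\theta_{k,j}$ vectors
of $W_t$ that are independent modulo $W_0$. The inequality now follows from Lemma
\ref{lem:span}.
\end{proof}

\end{document}
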